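# Optimal catalytic mitigation of dissipation in information erasure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erasing a memory with a finite environment usually correlates the two, and a catalyst can use these correlations to reduce dissipation. We determine the optimal reduction for arbitrary quantum correlations, to leading order in the catalyst dimension $d$. The smallest heat generically exceeds the thermodynamic minimum by a term proportional to $1/\ln^2 d$. We find its exact coefficient, as well as the exponent and coefficient in all non-generic cases. The reduced states of the memory and the catalyst are preserved exactly. The proof also gives the size of the smallest catalyst for a transition with small entropy gap $\delta$: generically $\ln d$ grows as $\delta^{-1/2}$, whereas earlier bounds placed it between $\delta^{-1/8}$ and roughly $\delta^{-2}$.

---

A catalyst is an auxiliary system that takes part in a process and ends in the state in which it began. Catalysts enlarge the set of thermodynamic transformations [1], especially when they may become correlated with the system they assist [2,3]. For unitary dynamics, Wilming [4,5] proved a conjecture of Boes *et al.* [6]: some finite catalyst turns $\sigma$ into $\rho$ whenever $\rho$ has strictly larger entropy and no smaller rank.

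Henao and Uzdin [7] applied catalysts to information erasure with a finite environment. Their main result is that correlations left by erasure allow a catalyst to lower the dissipated heat and entropy without altering the memory. Their construction treats classical correlations and gives a partial reduction. They reach the minimum heat for special spectra, in one case using the infinite catalyst of Ref. [8]. Wilming's theorem implies that this minimum can be approached in general if the catalyst may be arbitrarily large. This leaves open the best performance of a catalyst of given size.

Known bounds on the catalyst dimension $d$ are far apart. For a transition that raises the entropy by $\delta$, catalysts built from many copies of the system have $\ln d=O(\delta^{-2}\ln\epsilon^{-1})$, where $\epsilon$ is the output error [4]. The second-order analysis of Ref. [9] refines this estimate and identifies a resonance, but has the same generic dependence on $\delta$. In the other direction, Boes, Ng and Wilming [10] showed that $\ln d=\Omega(\delta^{-1/8})$ if the variance of surprisal decreases. Related limitations for small errors and correlations appear in Ref. [11].

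In this Letter we close this gap, including the leading constant, and obtain the optimal catalytic mitigation for every correlated state produced by erasure. The same method gives the sharp constant in the finite-size Landauer bound of Reeb and Wolf [12].

We use the setting of Ref. [7], with finite-dimensional systems and natural logarithms. A memory $s$ starts in a state $\rho_s$. An environment $e$ with Hamiltonian $H_e$ starts in the thermal state $\rho_e$ at inverse temperature $0<\beta_e<\infty$. Erasure is a unitary that produces $\sigma_{se}=U_{se}(\rho_s\otimes\rho_e)U_{se}^\dagger$ with $\Delta S_s=S(\sigma_s)-S(\rho_s)<0$. The heat $Q_e=\mathrm{Tr}[H_e(\sigma_e-\rho_e)]$ obeys [12]

$$
\beta_eQ_e+\Delta S_s=I(s:e)+S(\sigma_e\|\rho_e)=S(\sigma_{se}\|\sigma_s\otimes\rho_e), \tag{1}
$$

where $I(s:e)$ is the mutual information of $\sigma_{se}$ and $S(\cdot\|\cdot)$ is the relative entropy.

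A *catalytic transformation* of a state $\sigma$ consists of a state $\rho_v$ of dimension $d_v$ and a unitary $U$ such that $U(\sigma\otimes\rho_v)U^\dagger$ has marginal exactly $\rho_v$ on $v$. We apply one to $\sigma_{se}$, denote the result by $\rho'_{sev}$, and require $\rho'_s=\sigma_s$. The total heat is then $Q'_e=\mathrm{Tr}[H_e(\rho'_e-\rho_e)]$. Let $Q(d)$ be the infimum of $Q'_e$ over all such transformations with $d_v\le d$.

The benchmark is the thermal state $\rho_e^*$ with entropy

$$
S(\rho_e^*)=S(\rho_e)-\Delta S_s=S(\sigma_e)-I(s:e).
$$

Its inverse temperature satisfies $0<\beta_*<\beta_e$ unless $\sigma_{se}=\sigma_s\otimes\mathbb 1/d_e$. The heat $Q_*=\mathrm{Tr}[H_e(\rho_e^*-\rho_e)]$ is a known lower bound for erasure with the given environment [7,13].

The approach to $Q_*$ is governed by the central moments of the surprisal,

$$
\mu_n(\rho)=\mathrm{Tr}\big[\rho\,(-\ln\rho-S(\rho))^n\big],\qquad V(\rho)=\mu_2(\rho).
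$$

Call a pair $(\sigma,\rho)$ of states on the same space *admissible* if they have equal entropies and different spectra, and $\rho$ has full rank. Then $\rho$ is not maximally mixed, so $V(\rho)>0$. The entropy and the moments determine the spectrum. Hence there is a smallest $m\ge1$ with $\mu_{m+1}(\sigma)\ne\mu_{m+1}(\rho)$. We set

$$
\Delta=\frac{\mu_{m+1}(\sigma)-\mu_{m+1}(\rho)}{(m+1)!},\qquad A=\frac{J_m\,\Delta^2}{2V(\rho)}. \tag{2}
$$

The universal constant $J_m$ is the least Fisher information of order $m$ among probability measures $\nu$ supported in $[0,1]$:

$$
J_m=\inf_\nu I_m(\nu),\qquad I_m(\nu)=\sup_{u\in C_c^\infty(\mathbb R)}\int\big(2u^{(m)}-u^2\big)\,d\nu. \tag{3}
$$

Lemma 1 of the Supplemental Material shows that $1\le J_m<\infty$ and $J_1=4\pi^2$.

From now on we restrict the memory to the support of $\sigma_s$. This loses nothing, because both $\sigma_{se}\otimes\rho_v$ and $\rho'_{sev}$ are supported in the restricted space and have the same spectrum there.

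**Theorem 1.** Let $\sigma_{se}$ be correlated, or more generally different from $\sigma_s\otimes\mathbb 1/d_e$. If $\sigma_{se}$ and $\sigma_s\otimes\rho_e^*$ have the same spectrum, then $Q(d)=Q_*$ for all $d\ge1$. Otherwise they form an admissible pair, and as $d\to\infty$,

$$
Q(d)=Q_*+\frac{A+o(1)}{\beta_*\,(\ln d)^{2m}}. \tag{4}
$$

This expansion is attained by transformations for which $\rho'_{se}$ is exactly the product of $\sigma_s$ and a thermal state.

The generic case is $m=1$. In terms of the heat capacity $C(\beta)=\beta^2\,\mathrm{Var}_\beta(H_e)$, the coefficient is then

$$
A=\frac{\pi^2}{2}\,\frac{\big[V(\rho_s)+C(\beta_e)-V(\sigma_s)-C(\beta_*)\big]^2}{V(\sigma_s)+C(\beta_*)}. \tag{5}
$$

*Proof of the lower bound.* Unitarity gives $S(\rho'_{sev})=S(\sigma_s)+S(\rho_e^*)+S(\rho_v)$. Since $\rho'_s=\sigma_s$ and $\rho'_v=\rho_v$,

$$
S(\rho'_{sev}\|\sigma_s\otimes\rho_e^*\otimes\rho_v)=-\mathrm{Tr}(\rho'_e\ln\rho_e^*)-S(\rho_e^*)=\beta_*(Q'_e-Q_*). \tag{6}
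$$

Thus $Q(d)\ge Q_*$. If the two spectra agree, a unitary on $se$ attains this value. If they differ, Lemma 3 bounds the left side of Eq. (6) below by $(A-o(1))(\ln d)^{-2m}$.

*Proof of achievability.* Let $\rho_e^\delta$ be the thermal state with entropy $S(\rho_e^*)+\delta$. It depends smoothly on $\delta$, because $dS/d\beta\neq0$ at $\beta_*>0$. Fix $A'>A$ and put $\delta=A'(\ln d)^{-2m}$. For large $d$, Lemma 6 gives a catalytic transformation $\sigma_{se}\to\sigma_s\otimes\rho_e^\delta$ with $d_v\le d$. Its heat is $Q_*+\delta/\beta_*+O(\delta^2)$. Letting $A'\downarrow A$ completes the proof. ∎

Applying Eq. (6) to the identity transformation gives the total heat that catalysts can recover:

$$
\beta_*(Q_e-Q_*)=I(s:e)+S(\sigma_e\|\rho_e^*).
$$

Since $Q(d)$ is nonincreasing and $A>0$, a finite catalyst recovers all of it only when no catalyst is needed.

Reference [7] expresses mitigation through the majorization relation $\rho'_e\succ\sigma_e$. This relation is compatible with using up all the correlations, whether classical or quantum.

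**Corollary 1.** For every correlated $\sigma_{se}$ and all large $d$, a catalyst with $d_v\le d$ produces $\rho'_{se}=\sigma_s\otimes\rho'_e$ with $\rho'_e\succ\sigma_e$ and

$$
S(\rho'_e)=S(\sigma_e)-I(s:e)+O(1/\ln^2d).
$$

*Proof.* Restrict $e$ to the support of $\sigma_e$, and let $|1\rangle$ be an eigenvector with the largest eigenvalue. The states $\chi_\lambda=(1-\lambda)\sigma_e+\lambda|1\rangle\langle1|$ majorize $\sigma_e$. Their entropy is concave in $\lambda$ and runs from $S(\sigma_e)>S(\rho_e^*)$ to $0$. It therefore crosses $S(\rho_e^*)$ with nonzero slope at some $\lambda_*\in(0,1)$. If $\sigma_s\otimes\chi_{\lambda_*}$ has the spectrum of $\sigma_{se}$, a unitary suffices. Otherwise apply Lemma 6 to $\sigma_s\otimes\chi_\lambda$ with $\lambda\uparrow\lambda_*$. ∎

***Minimum size of the catalyst and of the environment.*** The two lemmas behind Theorem 1 do not use the division into memory and environment. They therefore also determine the smallest dimension $d_{\min}(\sigma\to\rho')$ of a catalyst that turns $\sigma$ exactly into $\rho'$.

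**Theorem 2.** Let $(\sigma,\rho)$ be admissible. Let $\rho_\delta$ be states with $S(\rho_\delta)=S(\sigma)+\delta$ and $\|\rho_\delta-\rho\|_1=O(\delta)$. As $\delta\downarrow0$,

$$
\ln d_{\min}(\sigma\to\rho_\delta)=(1+o(1))\,(A/\delta)^{1/(2m)}. \tag{7}
$$

In particular, if $V(\sigma)\ne V(\rho)$,

$$
\ln d_{\min}(\sigma\to\rho_\delta)=(1+o(1))\,\frac{\pi\,|V(\sigma)-V(\rho)|}{\sqrt{2V(\rho)\,\delta}}. \tag{8}
$$

The gap $\delta$ equals the final mutual information between system and catalyst. Equation (7) is thus also the optimal trade-off between catalyst size and residual correlation. Equation (8) replaces the exponents $1/8$ of Ref. [10] and $2$ of Refs. [4,9] by $1/2$, and it holds for either sign of the change in variance. The cases $m\ge2$ form a hierarchy of resonances, which begins with the equal-variance resonance of Ref. [9].

The argument for the lower bound also applies to erasure without a catalyst, where the environment itself may be optimized.

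**Theorem 3.** Consider any sequence of erasure processes with fixed memory dimension, arbitrary environment Hamiltonians, $d_e\to\infty$ and $-\Delta S_s\to S_0$. Then

$$
\liminf\ (\ln d_e)^2\,(\beta_eQ_e+\Delta S_s)\ \ge\ 2\pi^2S_0^2. \tag{9}
$$

Reeb and Wolf [12] obtained $2S_0^2$ on the right side. Lipka-Bartosik and Perarnau-Llobet [14] gave a protocol that erases one bit with an $n$-qubit environment and has entropy production asymptotic to $2\pi^2/n^2$. For $S_0=\ln2$ and $d_e=2^n$, Eq. (9) shows that this value is optimal. Theorems 2 and 3 are proved in the Supplemental Material.

***Illustrative example.*** Let a maximally mixed qubit interact with a resonant thermal qubit of frequency $\omega$ through

$$
U_{se}=e^{-i\theta(|01\rangle\langle10|+|10\rangle\langle01|)},\qquad 0<\theta<\pi/2.
$$

The state $\sigma_{se}$ has nondegenerate diagonal marginals and a coherence between $|01\rangle$ and $|10\rangle$, so its correlations are not classical. Moreover, $\rho_s\otimes\rho_e$ already minimizes the mean number of excitations over its unitary orbit, and $U_{se}$ conserves that number. Hence $Q(1)=Q_e$, and any mitigation is due to the catalyst.

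A qubit with polarization $\tanh y$ has entropy $\ln2-n(y)$ and surprisal variance $c(y)$, where

$$
n(y)=y\tanh y-\ln\cosh y,\qquad c(y)=y^2/\cosh^2y.
$$

The parameters of $\rho_e$, $\sigma_s$ and $\rho_e^*$ are fixed by

$$
y_e=\beta_e\omega/2,\qquad \tanh y_s=\sin^2\theta\,\tanh y_e,\qquad n(y_*)=n(y_e)-n(y_s).
$$

The derivative $dc/dn=2(1-y\tanh y)$ is strictly decreasing. So $c$ is a strictly concave function of $n$ that vanishes at $n=0$, and $c(y_s)+c(y_*)>c(y_e)$. Therefore $m=1$ for all parameters, and Theorem 1 gives

$$
Q(d)=\frac\omega2(\tanh y_e-\tanh y_*)+\frac{\pi^2\omega}{4y_*}\,\frac{[c(y_s)+c(y_*)-c(y_e)]^2}{c(y_s)+c(y_*)}\,\frac{1+o(1)}{\ln^2d}. \tag{10}
$$

The unassisted heat is $Q_e=\frac\omega2\tanh y_s$. For $\theta=\pi/4$ and high temperature, $Q_*/Q_e\to2-\sqrt3$. Large catalysts then recover about $73\%$ of the heat, while Landauer's limit corresponds to $75\%$. The variance increases in this example, so the dimension bound of Ref. [10] does not apply to it.

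***Conclusions.*** Catalysts can use up all the correlations created by erasure, and the remaining excess heat follows the sharp law (4). The same analysis fixes the catalyst size for nearly reversible transitions and the constant in the finite-size Landauer bound. Our catalytic results are asymptotic in $d$ for a fixed memory and environment, and they allow arbitrary joint unitaries. They do not identify the best catalyst with a few levels. For $m\ge2$ we know $J_m$ only through Eq. (3).

---

# Supplemental Material

Throughout, $(\sigma,\rho)$ is an admissible pair in dimension $D$, with common entropy $S$. We write $V=V(\rho)$, and $m,\Delta,A$ are as in Eq. (2). Angle brackets denote expectation values. Constants in $O(\cdot)$ do not depend on the large parameter $L$ or on the catalyst.

## I. Fisher information and relative entropy

For $m=1$, the variational form of the Fisher information and its minimum on an interval are classical [15]. Higher orders are studied in Ref. [16]. We prove the properties that we need.

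**Lemma 1.**

(a) Suppose that $\nu$ has a density $f\in C^m(\mathbb R)$ with $f^{(m)}=\psi f$ and $\psi\in L^2(\nu)$. Then $I_m(\nu)=\int\psi^2d\nu$.

(b) Dilation by $L$ multiplies $I_m$ by $L^{-2m}$. Convolution with a probability measure does not increase $I_m$.

(c) $1\le J_m<\infty$ and $J_1=4\pi^2$.

*Proof.* (a) After integration by parts, the integral in Eq. (3) equals $\|\psi\|^2-\|u-(-1)^m\psi\|^2$ in $L^2(\nu)$. Test functions are dense in this space.

(b) For dilation, substitute $L^{-m}u(x/L)$ for $u$. For convolution, the integral is an average of integrals against $\nu$ in which $u$ is translated.

(c) A test function equal to $x^m/m!$ on $[0,1]$ gives $J_m\ge1$. By (a), the density proportional to $[x(1-x)]^{2m}$ on $[0,1]$ gives $J_m<\infty$.

For $m=1$ and $0<\kappa<\pi$, take $u=2\kappa\tan[\kappa(x-\frac12)]$ on $[0,1]$. Then $2u'-u^2=4\kappa^2$ there, so $J_1\ge4\pi^2$. The density $2\sin^2(\pi x)$ on $[0,1]$ attains this value. ∎

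The next lemma compares functions of two states that need not commute.

**Lemma 2.** Let $\tau$ and $\eta$ be states with $\eta>0$. Let $G$ be a smooth real function with $G,G',G''$ bounded, and put $F=G-G'$. Then

$$
\big|\mathrm{Tr}[\tau G(-\ln\tau)]-\mathrm{Tr}[\eta G(-\ln\eta)]-\mathrm{Tr}[(\tau-\eta)F(-\ln\eta)]\big|\le\|F'\|_\infty\,S(\tau\|\eta). \tag{S1}
$$

*Proof.* Put $\varphi(t)=tG(-\ln t)$ and $\varphi(0)=0$. Then $\varphi'(t)=F(-\ln t)$ and $|\varphi''(t)|\le\|F'\|_\infty/t$. Both functions $\psi=\|F'\|_\infty\,t\ln t\pm\varphi$ are therefore convex.

Let $(t_i,|i\rangle)$ and $(r_j,|\tilde j\rangle)$ be the eigenpairs of $\tau$ and $\eta$. Klein's inequality reads

$$
\mathrm{Tr}[\psi(\tau)-\psi(\eta)-(\tau-\eta)\psi'(\eta)]=\sum_{i,j}|\langle i|\tilde j\rangle|^2\big[\psi(t_i)-\psi(r_j)-(t_i-r_j)\psi'(r_j)\big]\ge0.
$$

For the function $t\ln t$, the left side equals $S(\tau\|\eta)$. The two choices of sign give Eq. (S1). ∎

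We also use that, for every Hermitian $B$ commuting with $\eta$,

$$
S(\tau\|\eta)\ge\mathrm{Tr}(\tau B)-\ln\mathrm{Tr}(\eta e^B). \tag{S2}
$$

This is the nonnegativity of the relative entropy between $\tau$ and $\eta e^B/\mathrm{Tr}(\eta e^B)$.

## II. Lemma for the lower bound in Theorem 1

**Lemma 3.** Let $\tau=U(\sigma\otimes\rho_v)U^\dagger$ run through a sequence of catalytic transformations with $d_v\le e^L$ and $L\to\infty$. Then

$$
\liminf\ L^{2m}\,S(\tau\|\rho\otimes\rho_v)\ge A.
$$

*Proof.* Since $\tau_v=\rho_v$, we may restrict the catalyst to the support of $\rho_v$. Then $\eta=\rho\otimes\rho_v>0$. Put $\Sigma=S(\tau\|\eta)$. We may assume that the lower limit is finite and pass to a subsequence attaining it, so that $\Sigma=O(L^{-2m})$.

Put $K=-\ln\rho_v$ and $h=-\ln\rho-S$. Let $x$, $\xi$ and $\zeta$ be independent outcomes of measuring $K$ in $\rho_v$, $-\ln\sigma-S$ in $\sigma$, and $h$ in $\rho$, respectively. We have $x\ge0$ and

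$$
\Pr(x>L+t)\le d_v\,e^{-L-t}\le e^{-t}.
$$

Along a further subsequence, the law of $x/L$ therefore converges weakly to a probability measure $\nu$ on $[0,1]$.

Fix $u\in C_c^\infty(\mathbb R)$ and define

$$
g(y)=\frac{\Delta}{V}L^{-m}u(y/L),\qquad G(y)=\int_{-\infty}^yg,\qquad F=G-g.
$$

Then $\|g^{(n)}\|_\infty=O(L^{-m-n})$. We apply Lemma 2 to $G(\,\cdot-S)$. The right side of Eq. (S1) is $O(L^{-3m})$, which is $O(L^{-2m-1})$.

The state $\tau$ has the spectrum of $\sigma\otimes\rho_v$, and the moments of $\xi$ and $\zeta$ agree through order $m$. By Taylor's theorem, the first two terms of Eq. (S1) give

$$
\langle G(x+\xi)\rangle-\langle G(x+\zeta)\rangle=\Delta\,\langle g^{(m)}(x)\rangle+O(L^{-2m-1}).
$$

For the third term, expand in the commuting operators $h\otimes\mathbb 1$ and $\mathbb 1\otimes K$:

$$
F(h\otimes\mathbb 1+\mathbb 1\otimes K)=\mathbb 1\otimes F(K)+B+R,\qquad B=h\otimes g(K),\qquad\|R\|_\infty=O(L^{-m-1}).
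$$

The first summand has zero trace against $\tau-\eta$, because the catalyst is returned exactly. We also have $\mathrm{Tr}(\eta B)=0$. Pinsker's inequality gives $|\mathrm{Tr}[(\tau-\eta)R]|\le\sqrt{2\Sigma}\,\|R\|_\infty=O(L^{-2m-1})$. Hence

$$
\mathrm{Tr}(\tau B)=\Delta\,\langle g^{(m)}(x)\rangle+O(L^{-2m-1}). \tag{S3}
$$

Next,

$$
\ln\mathrm{Tr}(\eta e^B)=\ln\langle e^{\zeta g(x)}\rangle=\tfrac V2\langle g(x)^2\rangle+O(L^{-3m}).
$$

Inserting this and Eq. (S3) into Eq. (S2) yields

$$
L^{2m}\Sigma\ge\frac{\Delta^2}{2V}\big\langle2u^{(m)}(x/L)-u(x/L)^2\big\rangle-O(1/L).
$$

Let $L\to\infty$ and then take the supremum over $u$. The resulting bound is $\Delta^2I_m(\nu)/(2V)\ge A$. ∎

## III. Lemmas for achievability in Theorem 1

We first build a catalyst that is returned up to a high inverse power of $L$, and then make its return exact. Its spectrum is that of an embezzling state [17] with a slowly varying envelope. For $m=1$ the best envelope is the squared sine, which also appears in the environment of Ref. [14]. Exact return uses a clock register, as in Refs. [3,4,18], together with algorithmic cooling [19]. The use of convexity to obtain an exact output follows Ref. [5].

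In this section, states are probability vectors and unitaries are permutations. For a probability vector $P$, let $P^\downarrow$ be its decreasing rearrangement, and let $Y_P=-\ln P_i$ with $i$ drawn from $P$.

**Lemma 4.** Let $P$ and $P'$ have equal length. Suppose that $Y_P$ and $Y_{P'}$ can be coupled to random variables $Y$ and $Y'$, respectively, so that each pair differs by at most $\epsilon$ outside an event of probability $\epsilon$. If the laws of $Y$ and $Y'$ are within $\epsilon$ in total variation, then $\|P^\downarrow-P'^\downarrow\|_1=O(\epsilon)$, with an absolute constant.

*Proof.* Let $\mathcal E$ be an independent exponential variable of mean one, and put $N_P(z)=\#\{i:P_i>z\}$. The density of $Y_P+\mathcal E$ at $y$ is $e^{-y}N_P(e^{-y})$. The $L^1$ distance between the densities of $Y_P+\mathcal E$ and $Y_{P'}+\mathcal E$ is therefore

$$
\int_0^\infty|N_P(z)-N_{P'}(z)|\,dz=\|P^\downarrow-P'^\downarrow\|_1.
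$$

Translating the exponential density by at most $\epsilon$ changes it by at most $2\epsilon$ in $L^1$. Adding $\mathcal E$ does not increase total variation distance. The claim follows from the triangle inequality. ∎

**Lemma 5.** Fix a probability vector $p$ on $D$ letters that is neither uniform nor deterministic. Let $w$ be a probability vector of length $d_0\le e^{2L}$. Suppose that a permutation $\Pi$ maps $p\otimes w$ to a vector whose marginals are within $\epsilon$ of $\tilde t$ and $w$ in $\ell^1$. Then, for large $L$ and every integer $T\ge1$, there is an exactly catalytic permutation $p\to t'$ with

$$
d_v\le d_0\,T\,e^{O(\sqrt L)},\qquad\|t'-\tilde t\|_1=O\big(T\epsilon+L^{3/2}/T+Le^{-c\sqrt L}\big),
$$

where $c>0$ depends only on $p$.

*Proof.* Take a work register $W$ with $n_W=\lceil\log_Dd_0\rceil$ digits and a buffer with $n=\lceil\sqrt L\rceil$ digits, all in base $D$. A *round* applies a permutation to these registers and one fresh copy of $p$, and then outputs that copy. We first design a cycle of rounds and then convert it into a transformation of a single copy.

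In $n$ rounds of swaps, the buffer can be refilled with $p^{\otimes n}$, independently of $W$. Any permutation of the two registers can be appended to the last of these rounds. This allows two operations.

*Resetting a digit.* At most $D^{n-1}$ buffer strings have probability at least $D^{1-n}$. Since $S(p)<\ln D$, Hoeffding's inequality shows that the other strings have total probability $O(e^{-cn})$. Refill the buffer and permute it so that the likely strings begin with $0$. Then swap its first digit with the chosen digit of $W$.

*Sampling a digit.* Every buffer string has probability at most $(\max_ip_i)^n=O(e^{-cn})$. So any distribution on $D$ letters is within $O(e^{-cn})$ of the law of some function of the buffer. Refill the buffer and add such a function, modulo $D$, to the digit just reset. Let the function depend on the preceding digits of $W$, so that it approximates the corresponding conditional distribution of $w$.

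Reset and sample the digits of $W$ in order. This takes $R=2nn_W=O(L^{3/2})$ rounds. Whatever the initial state of the registers, it leaves $W$ within $\epsilon_1=O(Le^{-c\sqrt L})$ of $w$.

Complete the cycle with $T$ rounds that apply $\Pi$ to the fresh copy and $W$, acting trivially on unused strings of $W$. Stochastic maps contract the $\ell^1$ norm. Before the $i$th of these rounds, $W$ is therefore within $\epsilon_1+(i-1)\epsilon$ of $w$. Each of these $T$ outputs is within $\epsilon_1+T\epsilon$ of $\tilde t$.

The whole cycle is a stochastic map on the two registers, so it has a stationary distribution $\Omega_0$. Let $\Pi_j$ be the permutation of round $j$, and let $\Omega_j$ be the distribution after $j$ rounds. Then $\Omega_{R+T}=\Omega_0$. With a clock counted modulo $R+T$, define

$$
\rho_v=\frac1{R+T}\sum_{j=0}^{R+T-1}\Omega_j\otimes|j\rangle\langle j|,\qquad U=\sum_{j=0}^{R+T-1}\Pi_{j+1}\otimes|j+1\rangle\langle j|.
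$$

Acting on one copy of $p$ and on $\rho_v$, the permutation $U$ returns $\rho_v$ exactly. Its output is the average of the $R+T$ outputs of the cycle, which is within $\epsilon_1+T\epsilon+2R/T$ of $\tilde t$. The catalyst has dimension $D^{n_W+n}(R+T)$. ∎

**Lemma 6.** Let $\rho_\delta$ satisfy $S(\rho_\delta)=S+\delta$ and $\|\rho_\delta-\rho\|_1=O(\delta)$. For every $A'>A$ and all sufficiently small $\delta>0$, there is a catalytic transformation $\sigma\to\rho_\delta$ with $\delta\,(\ln d_v)^{2m}\le A'$.

*Proof.* Let $p$, $r$ and $t$ be the decreasingly ordered spectra of $\sigma$, $\rho$ and $\rho_\delta$. Then $t=r+O(\delta)$. Also $p$ is neither uniform nor deterministic, since $0<S<\ln D$. Changes of basis on the system can be absorbed into $U$, so it suffices to find a catalytic permutation $p\to t$.

Choose a probability measure $\nu$ on $[0,1]$ and a number $A_1$ such that

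$$
A_0:=\frac{\Delta^2I_m(\nu)}{2V}<A_1<A'.
$$

Define $L$ by $\delta=A_1L^{-2m}$. It is enough to achieve $\ln d_v\le L+o(L)$. We use the parameters

$$
\ell=\frac{L}{\ln^3L},\qquad\lambda=\frac{L}{\ln L},\qquad N=4m+4,\qquad\epsilon=L^{-N}.
$$

*Part I: the surprisal distribution of the catalyst.* Let

$$
x=2\lambda+LX+\ell Z,
$$

where $X$ has law $\nu$ and $Z$ is independent with logistic density $1/[4\cosh^2(z/2)]$. Each derivative of the logistic density is that density times a polynomial in $\tanh(z/2)$. Together with Lemma 1, this shows that $x$ has a smooth positive density $f$ with

$$
|f^{(n)}|\le C_n\ell^{-n}f,\qquad\big\langle(f^{(m)}/f)^2\big\rangle\le I_m(\nu)L^{-2m}. \tag{S4}
$$

For an $L$-dependent smooth function $\varphi$ on $\mathbb R$, write $\varphi\in\mathcal C_k$ if $\|\varphi^{(n)}\|_\infty=O(\ell^{-k-n})$ for every $n\ge0$. Define

$$
\mathcal D\varphi=-(f\varphi)'/f,\qquad\text{so that}\qquad f\,\mathcal D^n\varphi=(-1)^n(f\varphi)^{(n)}.
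$$

Equation (S4) implies $f'/f\in\mathcal C_1$. The product and chain rules then give two facts.

(i) $\mathcal C_k\,\mathcal C_{k'}\subset\mathcal C_{k+k'}$ and $\mathcal D\,\mathcal C_k\subset\mathcal C_{k+1}$.

(ii) Let $\Phi$ and each of its derivatives be bounded on a fixed interval around $0$, uniformly in $L$. If $\varphi,\tilde\varphi\in\mathcal C_1$ and $\varphi-\tilde\varphi\in\mathcal C_k$, then $\Phi(\varphi)\in\mathcal C_0$ and $\Phi(\varphi)-\Phi(\tilde\varphi)\in\mathcal C_k$.

We also need a Kramers–Moyal expansion with a remainder bound. For $\varphi,z\in\mathcal C_0$, the image of the measure $f\varphi\,dx$ under $x\mapsto x+z(x)$ is

$$
f\sum_{n=0}^N\frac{\mathcal D^n(\varphi z^n)}{n!}\,dx+O(\ell^{-N-1})\quad\text{in total variation}. \tag{S5}
$$

To prove this, take $\chi\in C_c^\infty(\mathbb R)$ and expand $\chi(x+z)$ by Taylor's formula inside $\int f\varphi\,\chi(x+z)\,dx$. Integration by parts turns the terms of order at most $N$ into the displayed sum. The remainder is

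$$
\int_0^1\frac{(1-\theta)^N}{N!}\int f\varphi z^{N+1}\,\chi^{(N+1)}(x+\theta z)\,dx\,d\theta.
$$

For large $L$ we have $|z'|<1/2$. Put $\mathcal D_\theta\psi=\mathcal D[\psi/(1+\theta z')]$. This operator maps $\mathcal C_k$ to $\mathcal C_{k+1}$, uniformly in $\theta$. After $N+1$ integrations by parts, the inner integral becomes

$$
\int f\,\chi(x+\theta z)\,\mathcal D_\theta^{N+1}(\varphi z^{N+1})\,dx=O(\ell^{-N-1})\|\chi\|_\infty.
$$

This proves Eq. (S5).

*Part II: matching the joint surprisal.* We let the output of the system depend weakly on $x$. Put

$$
\zeta_j=-\ln t_j-S(t),\qquad V_t=\sum_jt_j\zeta_j^2=V+O(\delta),\qquad t_j(a)=t_j(1+a\zeta_j).
$$

For small $|a|$, the vector $t(a)$ is a positive probability vector with

$$
S(t(a))=S+\delta+V_ta-\tfrac12V_ta^2+O(|a|^3).
$$

By the inverse function theorem, the equation $S(t(a))=S+b$ has a smooth solution $a(b)$ on a fixed interval around $b=0$. Its derivatives are bounded uniformly in $L$, and

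$$
a(b)=\frac{b-\delta}{V_t}+\frac{(b-\delta)^2}{2V_t^2}+O(|b-\delta|^3). \tag{S6}
$$

Define

$$
q(b)=t(a(b)),\qquad z_j(b)=-\ln q_j(b)-S,\qquad M_n(b)=\frac{\sum_jq_j(b)z_j(b)^n-\mu_n(\sigma)}{n!}.
$$

Then $M_0=0$ and $M_1(b)=b$. Since $q(0)=r+O(\delta)$,

$$
M_n(0)=O(\delta)\quad(2\le n\le m),\qquad M_{m+1}(0)=-\Delta+O(\delta). \tag{S7}
$$

Now let $b\in\mathcal C_1$ be a function of $x$, and consider

$$
Y=x-\ln p_i,\qquad Y'=x-\ln q_j(b(x)).
$$

Here $i$ is drawn from $p$ independently of $x$, and $j$ is drawn from $q(b(x))$. Apply Eq. (S5) to each $j$ and to each $i$ with $p_i>0$. Up to $O(\ell^{-N-1})$ in total variation, the laws of $Y'-S$ and $Y-S$ differ by the density

$$
f\sum_{n=1}^N\mathcal D^nM_n(b)=f\,\mathcal D(b-\mathcal Tb),\qquad\mathcal Tb:=-\sum_{n=2}^N\mathcal D^{n-1}M_n(b). \tag{S8}
$$

By (i) and (ii), $\mathcal T$ maps $\mathcal C_1$ to itself. Moreover, $b-\tilde b\in\mathcal C_k$ implies $\mathcal Tb-\mathcal T\tilde b\in\mathcal C_{k+1}$.

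Set $b_0=0$ and $b_{k+1}=\mathcal Tb_k$. Equation (S7) gives $b_1-\Delta\,\mathcal D^m1\in\mathcal C_{m+1}$, and in particular $b_1\in\mathcal C_m$. By induction, $b_{k+1}-b_k\in\mathcal C_{m+k}$. We fix $b=b_N$. This function has three properties.

1. We have $b-\mathcal Tb\in\mathcal C_{m+N}$. By Eq. (S8), the laws of $Y$ and $Y'$ are within $O(\ell^{-N-1})=O(\epsilon)$ in total variation.
2. We have $\langle b\rangle=0$, because $fb=f\,\mathcal Tb_{N-1}$ is the derivative of a function that vanishes at $\pm\infty$.
3. We have $b=(-1)^m\Delta f^{(m)}/f+O(\ell^{-m-1})$ uniformly in $x$. Since $\ell^{-m-1}=o(L^{-m})$, Eq. (S4) gives $\langle b^2\rangle\le(2VA_0+o(1))L^{-2m}$.

The family $t(a)$ is affine in $a$. The average output is therefore $\langle q(b)\rangle=t(\bar a)$, where $\bar a=\langle a(b)\rangle$. Properties 2 and 3, Eq. (S6) and $\|b\|_\infty\to0$ give

$$
V_t\,\bar a=-\delta+(1+o(1))\frac{\langle b^2\rangle+\delta^2}{2V_t}\le-(A_1-A_0-o(1))\,L^{-2m}. \tag{S9}
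$$

*Part III: a finite catalyst.* Put $x_k=k\epsilon$ and $f_k=\Pr(x_k\le x<x_{k+1})$. For each $x_k\in[\lambda,L+3\lambda]$, introduce $\lfloor f_ke^{x_k}\rfloor$ levels, each of weight $e^{-x_k}$.

The omitted bins have total probability at most $\Pr(\ell|Z|>\lambda-\epsilon)=O(e^{-\ln^2L})$. Rounding loses at most $e^{-\lambda}$ in each of $O(L/\epsilon)$ bins. The missing weight is thus $O(\epsilon)$, and we place it on one extra level. This defines a probability vector $w$ of length $d_0\le e^{L+3\lambda}+1$.

Let $P=p\otimes w$. Let $P'$ be the joint distribution with catalyst marginal $w$ in which the system has conditional distribution $q(b(x_k))$ on the levels of bin $k$, and $q(0)$ on the extra level.

A level drawn from $w$ can be coupled to $x$ so that both belong to the same bin, except with probability $O(\epsilon)$. The functions $q_j(b(x))$ and $\ln q_j(b(x))$ are Lipschitz in $x$, uniformly in $L$. Hence the system marginal of $P'$ is $t(\bar a)+O(\epsilon)$. For the same reason, $Y_P$ and $Y_{P'}$ can be coupled to $Y$ and $Y'$ within $O(\epsilon)$, outside events of probability $O(\epsilon)$.

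By property 1 and Lemma 4, some permutation $\Pi$ satisfies

$$
\|\Pi(p\otimes w)-P'\|_1=O(\epsilon).
$$

Apply Lemma 5 with $T=\lceil L^{2m+3}\rceil$. We obtain an exactly catalytic permutation $p\to t'$ with

$$
\ln d_v\le L+3\lambda+O(\sqrt L),\qquad t'=t(\bar a)+O(L^{-2m-1}). \tag{S10}
$$

*Part IV: the exact output.* For $1\le J<D$,

$$
\sum_{j\le J}(t'_j-t_j)=\bar a\sum_{j\le J}t_j\zeta_j+O(L^{-2m-1}). \tag{S11}
$$

The sum on the right converges to $\sum_{j\le J}r_j(-\ln r_j-S)$. This limit is strictly negative, because $-\ln r_j-S$ is nondecreasing in $j$, is not constant, and has mean zero under the positive weights $r_j$. By Eq. (S9), the right side of Eq. (S11) is positive for large $L$. Hence $t'\succ t$.

A vector majorized by $t'$ is a convex combination of permutations of $t'$ [20]. Add to the catalyst a register of dimension $D!$, distributed according to the weights of this combination. After the transformation $p\to t'$, let this register control the corresponding permutation of the system. The joint state of all catalyst registers is unchanged, and the output is exactly $t$. Equation (S10) gives $\ln d_v\le L+o(L)$, as required. ∎

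## IV. Proof of Theorem 2

Lemma 6 gives $\limsup\delta(\ln d_{\min})^{2m}\le A$.

For the converse, suppose that $\delta(\ln d_{\min})^{2m}\le A_2$ along a sequence $\delta\downarrow0$, with $0<A_2<A$. Put $L=(A_2/\delta)^{1/(2m)}$, so that $d_{\min}\le e^L$. The final joint state $\tau$ has entropy $S+S(\rho_v)$ and marginals $\rho_\delta$ and $\rho_v$. Therefore

$$
S(\tau\|\rho\otimes\rho_v)=\delta+S(\rho_\delta\|\rho)=\delta+O(\delta^2),
$$

where the last step uses $\rho>0$. It follows that $L^{2m}S(\tau\|\rho\otimes\rho_v)\to A_2<A$, which contradicts Lemma 3. This proves Eq. (7). Equation (8) follows from $J_1=4\pi^2$ and $\Delta=[V(\sigma)-V(\rho)]/2$. ∎

## V. Proof of Theorem 3

Put $L=\ln d_e$, $\tau=\sigma_{se}$ and $\eta=\sigma_s\otimes\rho_e$, with the memory restricted to the support of $\sigma_s$. By Eq. (1), $\Sigma=\beta_eQ_e+\Delta S_s$ equals $S(\tau\|\eta)$.

Let $x$ be the surprisal of $\rho_e$. As in Lemma 3, we may pass to a subsequence that attains the lower limit, on which $\Sigma=O(L^{-2})$ and the law of $x/L$ converges to a probability measure $\nu$ on $[0,1]$.

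Fix a test function $u$, and put

$$
G(y)=-\Delta S_s\,L^{-1}u(y/L),\qquad F=G-G',\qquad B=F(-\ln\eta).
$$

The surprisals of $\rho_s$ and $\sigma_s$ have means that differ by $-\Delta S_s$. Their second moments are bounded in terms of the memory dimension. Since $\tau$ has the nonzero spectrum of $\rho_s\otimes\rho_e$, Lemma 2 and Taylor's theorem give

$$
\mathrm{Tr}[(\tau-\eta)B]=-\Delta S_s\langle G'(x)\rangle+O(L^{-3}),\qquad\mathrm{Tr}(\eta B^2)=\langle G(x)^2\rangle+O(L^{-3}).
$$

Because $\|B\|_\infty=O(1/L)$,

$$
\ln\mathrm{Tr}(\eta e^B)\le\mathrm{Tr}(\eta B)+\tfrac12\mathrm{Tr}(\eta B^2)+O(L^{-3}).
$$

Equation (S2) now yields

$$
L^2\Sigma\ge\tfrac12(\Delta S_s)^2\big\langle2u'(x/L)-u(x/L)^2\big\rangle-O(1/L).
$$

Taking the limit and then the supremum over $u$ gives $\liminf L^2\Sigma\ge\tfrac12S_0^2J_1=2\pi^2S_0^2$. ∎
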